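\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sn}[1]{\llbracket #1\rrbracket}
\newcommand{\D}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}

\title{Strong Stability of Explicit Runge--Kutta Methods:\\ a Complete Criterion and Sharp Time Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which explicit Runge--Kutta (RK) methods are strongly stable for semi-negative autonomous linear systems, and for which time steps. The sufficient condition of Sun and Shu is shown to be necessary, for every order and every number of stages. The sharp CFL number of any method is characterized by a semidefinite feasibility problem whose size depends only on the method. This number is $1$ for the three-stage third order method and $1.60907\ldots$ for two steps of the classic fourth order method. For the Taylor methods of order $p\equiv3\pmod 4$, it is the first positive root of an explicit polynomial and is asymptotic to $\sqrt{2\pi}\,p^{3/2}2^{-p}$.
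\end{abstract}

\section{Introduction}
An energy stable spatial discretization of a linear hyperbolic problem leads to a system
\begin{equation}\label{eq-ode}
\frac{d}{dt}u=Lu,\qquad L^\top H+HL\le0,
\end{equation}
where $u\in\mathbb R^N$ and $H$ is symmetric positive definite. Such an $L$ is called semi-negative, and the energy $\nm{u}_H^2=u^\top Hu$ of a solution does not increase. An explicit Runge--Kutta (RK) method with time step $\tau$ advances \eqref{eq-ode} by
\begin{equation}\label{eq-R}
u^{n+1}=R(\tau L)u^n,\qquad R(z)=\sum_{j=0}^s\alpha_jz^j,\qquad \alpha_0=1,\quad\alpha_1>0,\quad\alpha_s\ne0,
\end{equation}
with real coefficients. We allow $\alpha_1\neq1$ so that $R$ may represent several steps. The \emph{sharp CFL number} $\lambda^*(R)$ is the largest $\lambda\ge0$ such that $\nm{R(\tau L)}_H\le1$ for all systems \eqref{eq-ode}, of any size, with $\tau\nm{L}_H\le\lambda$. The method is \emph{strongly stable} if $\lambda^*(R)>0$. Since $L$ need not be normal, checking its eigenvalues against the stability region does not settle this property.

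Tadmor \cite{T02} proved $\lambda^*\ge1$ for the three-stage third order method, a result also attributed to Levermore in \cite{OGR}. Sun and Shu \cite{SS17} showed that the classic fourth order method is strongly stable over two steps but not over one. Ranocha and \"Offner \cite{RO} proved strong stability of a ten-stage fourth order method. For a general method, Sun and Shu \cite{SS19} introduced a leading coefficient $\beta_{k^*}$ and a leading submatrix $\Gamma^*$. They proved that $\beta_{k^*}<0$ is necessary for strong stability, and that it is sufficient when $\Gamma^*$ is negative definite. This decides all methods of odd linear order.

For even order, Achleitner, Arnold and J\"ungel \cite{AAJ} obtained a further necessary condition from the hypocoercivity index. It excludes the $p$-stage methods of order $p\equiv0\pmod4$. These results do not cover a singular semidefinite $\Gamma^*$, and they leave a gap when the first possible dissipation coefficient vanishes. The energy framework was extended to implicit methods in \cite{SWW}, and multi-step stability of RK discontinuous Galerkin schemes was studied in \cite{XMSZ,XZSW}. Tadmor \cite{T25} proved uniform power boundedness, a weaker property, by means of the numerical range. To our knowledge, the sharp CFL number had not been determined for any strongly stable method.

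In this paper we prove that a method is strongly stable \emph{if and only if} $\beta_{k^*}<0$ and $\Gamma^*$ is negative definite (Theorem~\ref{thm-main}). We then characterize $\lambda^*(R)$ exactly for every $R$ (Theorem~\ref{thm-sdp}) and evaluate it for several standard methods and an infinite family (Table~\ref{tab}).

We start from the successive removal of dissipative terms from $\ip{(R+I)u,(R-I)u}$, which was used to obtain upper bounds in \cite{OGR,RO}. In scalar terms it is the Routh continued fraction, or the Julia--Nevanlinna reduction \cite{ALY}, which is also familiar from the theory of A-stability \cite[Chapter IV]{HW}. Our main observation is that this removal loses nothing, even under a prescribed bound on $\tau\nm{L}_H$. Each discarded term can be made to vanish by weakly coupling the system to one more undamped unknown.

Section~\ref{sec-2} proves the general results and Section~\ref{sec-3} applies them to particular methods. Section~\ref{sec-4} expresses the criterion through the coefficients of $R$ and treats compositions of steps. Section~\ref{sec-5} concludes.

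\section{Stability analysis: an exact framework}\label{sec-2}
Replacing $L$ by $H^{1/2}LH^{-1/2}$, we may assume $H=I$. We write $A=\tau L$ and let $\D_\lambda$ be the set of real square matrices, of any size, with
\[
A+A^\top\le0,\qquad\nm A\le\lambda.
\]
For such $A$, put $\sn{v}^2=-2\ip{Av,v}\ge0$. The set of $\lambda$ with $\nm{R(A)}\le1$ on $\D_\lambda$ is an interval containing $0$. It is bounded, as scalar $A$ show, and closed, since $A=\lim_{t\uparrow1}tA$. Thus $\lambda^*(R)$ is well defined. Complex matrices are admissible as examples, because a complex inner product space is a real one of twice the dimension under the real part of the inner product. The symbol $\ip{\cdot,\cdot}$ always denotes a real inner product.

\subsection{The reduced pair}
Let $f_0=R+1$ and $g_0=R-1$. For $j=1,2,\ldots$, as long as
\begin{equation}\label{eq-go}
g_{j-1}(0)=0\quad\text{and}\quad g_{j-1}'(0)>0,
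\end{equation}
define
\begin{equation}\label{eq-rec}
f_j=\frac{g_{j-1}}{z},\qquad c_j=\frac{f_{j-1}(0)}{f_j(0)},\qquad g_j=\frac{f_{j-1}-c_jf_j}{z}.
\end{equation}
By induction, $f_j$ and $g_j$ are polynomials of degree $s-j$ with leading coefficient $\alpha_s$, and $f_j(0)>0$, $c_j>0$. A nonzero constant violates \eqref{eq-go}, so the recursion ends at an index $k$ with $1\le k\le s$. We call $(f,g)=(f_k,g_k)$ the \emph{reduced pair} of $R$. Set
\[
Q_j(A,v)=\ip{f_j(A)v,g_j(A)v},\qquad \Phi_j(z,w)=\tfrac12\big(f_j(z)g_j(w)+g_j(z)f_j(w)\big).
\]

\begin{lemma}[Energy equality]
For $1\le j\le k$,
\begin{equation}\label{eq-step}
Q_{j-1}(A,u)=Q_j(A,Au)-\frac{c_j}{2}\sn{f_j(A)u}^2.
\end{equation}
Consequently,
\begin{equation}\label{eq-energy}
\nm{R(A)u}^2-\nm u^2=Q_k(A,A^ku)-\sum_{j=1}^k\frac{c_j}{2}\sn{A^{j-1}f_j(A)u}^2.
\end{equation}
Likewise, for $1\le l\le k$,
\begin{equation}\label{eq-kernel}
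R(z)R(w)-1=(zw)^l\Phi_l(z,w)+(z+w)\sum_{j=1}^l\frac{c_j}{2}(zw)^{j-1}f_j(z)f_j(w).
\end{equation}
\end{lemma}
\begin{proof}
Substituting $f_{j-1}=c_jf_j+zg_j$ and $g_{j-1}=zf_j$ gives \eqref{eq-step}, and also
$\Phi_{j-1}=zw\,\Phi_j+\frac{c_j}2(z+w)f_j(z)f_j(w)$.
Iterate these relations, starting from $Q_0(A,u)=\nm{R(A)u}^2-\nm u^2$ and $\Phi_0=R(z)R(w)-1$.
\end{proof}

The next theorem says that the sum in \eqref{eq-energy} can be dropped without changing the admissible time steps.

\begin{theorem}[Exact reduction]\label{thm-red}
Let $\lambda>0$. Then $\lambda\le\lambda^*(R)$ if and only if
\[
\ip{f(A)v,g(A)v}\le0\qquad\text{for all }A\in\D_\lambda\text{ and all }v.
\]
\end{theorem}
\begin{proof}
It suffices to show, for $1\le j\le k$, that $Q_{j-1}\le0$ on $\D_\lambda$ if and only if $Q_j\le0$ on $\D_\lambda$. The ``if'' part follows from \eqref{eq-step}.

Suppose $Q_j(A,v)>0$ for some $A\in\D_\lambda$. The polynomial $t\mapsto\det f_j(tA)$ is nonzero at $t=0$. Replacing $A$ by $tA$ for a suitable $t<1$ close to $1$, we may therefore assume that $\nm A<\lambda$ and that $f_j(A)$ is invertible. Put $y=f_j(A)v$ and
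\[
A_\varepsilon=\begin{pmatrix}A&\varepsilon y\\-\varepsilon y^\top&0\end{pmatrix},\qquad
u_\varepsilon=\frac1\varepsilon f_j(A_\varepsilon)^{-1}\begin{pmatrix}0\\1\end{pmatrix}.
\]
For small $\varepsilon>0$ the inverse exists, since $f_j(0)\neq0$, and $A_\varepsilon\in\D_\lambda$. The last diagonal entry of $A_\varepsilon$ is zero, so $\sn{f_j(A_\varepsilon)u_\varepsilon}=0$ in the seminorm of $A_\varepsilon$. Moreover,
\[
A_\varepsilon u_\varepsilon=f_j(A_\varepsilon)^{-1}\begin{pmatrix}y\\0\end{pmatrix}\longrightarrow\begin{pmatrix}v\\0\end{pmatrix}\qquad(\varepsilon\to0).
\]
By \eqref{eq-step}, $Q_{j-1}(A_\varepsilon,u_\varepsilon)=Q_j(A_\varepsilon,A_\varepsilon u_\varepsilon)\to Q_j(A,v)>0$.
\end{proof}

\subsection{A necessary and sufficient condition}
We recall the quantities of \cite[Section 2]{SS19}. Every symmetric polynomial in $z,w$ is, in a unique way, a polynomial in $zw$ plus a multiple of $z+w$; the first part is found by setting $w=-z$. In particular,
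\begin{equation}\label{eq-bg}
R(z)R(w)=\sum_{i=0}^s\beta_i(zw)^i-(z+w)\sum_{i,j=0}^{s-1}\gamma_{i,j}z^iw^j.
\end{equation}
Replacing $z^iw^j$ by $\ip{A^iu,A^ju}$ turns \eqref{eq-bg} into the energy equality of \cite{SS19}. The leading index $k^*$ is the least $i\ge1$ with $\beta_i\ne0$, and $\Gamma^*=(\gamma_{i,j})_{0\le i,j<k^*}$.

\begin{theorem}[Necessary and sufficient condition]\label{thm-main}
For every method \eqref{eq-R}, the following are equivalent.
\begin{enumerate}
\item[(a)] The method is strongly stable.
\item[(b)] For each semi-negative $L$ there is $\tau_0(L)>0$ such that $\nm{R(\tau L)}\le1$ for $0<\tau\le\tau_0(L)$.
\item[(c)] $g(0)<0$.
\item[(d)] $\beta_{k^*}<0$ and $\Gamma^*$ is negative definite.
\end{enumerate}
If they fail, there is a real semi-negative matrix $L$ of size $2k+2\le2s+2$ such that $\nm{R(\tau L)}>1$ for all sufficiently small $\tau>0$.
\end{theorem}
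\begin{proof}
The implication (d)$\Rightarrow$(a) is the sufficient condition of \cite[Section 2]{SS19}, and (a)$\Rightarrow$(b) is immediate.

(c)$\Rightarrow$(d). Split $\Phi_k$ into a polynomial in $zw$ and a multiple of $z+w$, and compare \eqref{eq-kernel} for $l=k$ with \eqref{eq-bg}. This gives $\beta_1=\dots=\beta_{k-1}=0$ and $\beta_k=f(0)g(0)<0$, so $k^*=k$. The term $(zw)^k\Phi_k$ contributes only to those $\gamma_{i,j}$ with $i,j\ge k$. Hence
\[
\Gamma^*=-\tfrac12U^\top\operatorname{diag}(c_1,\dots,c_k)\,U,
\]
where row $j$ of $U$ lists the coefficients of $1,z,\dots,z^{k-1}$ in $z^{j-1}f_j(z)$. The matrix $U$ is triangular with diagonal entries $f_j(0)>0$, so $\Gamma^*$ is negative definite.

(b)$\Rightarrow$(c). Suppose $g(0)\ge0$. We construct the matrix in the last assertion. Write $g(z)=\kappa z^m+O(z^{m+1})$ with $\kappa\ne0$. Since the recursion has stopped, either $m=0$ and $\kappa>0$, or $m=1$ and $\kappa<0$, or $m\ge2$. In each case there is $\zeta\in\mathbb C$ with
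\[
\re\zeta<0,\qquad\kappa\re\zeta^m>0.
\]
For $m\le1$ take $\zeta=-1$. For $m\ge2$, note that $m\arg\zeta$ ranges over an open interval of length at least $2\pi$.

Let $e_0,\dots,e_k$ be the standard basis of $\mathbb C^{k+1}$. Define the skew-symmetric matrix $S$ by $Se_i=e_{i+1}-e_{i-1}$, where $e_{-1}=e_{k+1}=0$, and put
\[
L=\zeta e_ke_k^\top+\varepsilon S.
\]
Then $\ip{Lx,x}=(\re\zeta)|x_k|^2\le0$. The vector $v=S^ke_0$ has last entry $1$, and $L^ke_0=\varepsilon^kv$. The number $\kappa\ip{v,L^mv}$ is positive if $m=0$, and tends to $\kappa\re\zeta^m$ as $\varepsilon\to0$ if $m\ge1$. Fix $\varepsilon>0$ for which it is positive.

For each $\tau>0$, choose a unit vector $u_\tau\in\mathbb C^{k+1}$ solving the $k$ linear equations
\[
e_k^\top L^{j-1}f_j(\tau L)u_\tau=0,\qquad j=1,\dots,k.
\]
Then the sum in \eqref{eq-energy} vanishes for $A=\tau L$ and $u=u_\tau$. Any limit point $x$ of $u_\tau$ as $\tau\to0$ satisfies $e_k^\top L^{j-1}x=0$ for $1\le j\le k$. Since $L$ is tridiagonal with nonzero subdiagonal, this gives successively $x_k=0,\dots,x_1=0$. Thus $x$ is a unimodular multiple of $e_0$, and
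\[
\frac{\nm{R(\tau L)u_\tau}^2-1}{\tau^{2k+m}}
=\ip{f(\tau L)L^ku_\tau,\ \tau^{-m}g(\tau L)L^ku_\tau}
\longrightarrow\varepsilon^{2k}f(0)\,\kappa\ip{v,L^mv}>0.\qedhere
\]
\end{proof}

\begin{remark}
Semidefiniteness of $\Gamma^*$ is not enough. For $R=1+z+z^2/2+z^3/4$ we have $k^*=2$, $\beta_2=-1/4$ and
$\Gamma^*=-\left(\begin{smallmatrix}1&1/2\\1/2&1/4\end{smallmatrix}\right)\le0$.
Take $L=\left(\begin{smallmatrix}-1&2\\0&-1\end{smallmatrix}\right)$. Then $\nm{R(\tau L)}\le1$ requires $2\tau|R'(-\tau)|\le1-R(-\tau)^2$, whereas
\[
2\tau R'(-\tau)-1+R(-\tau)^2=\tfrac1{16}\tau^4(12-4\tau+\tau^2)>0\qquad\text{for all }\tau>0.
\]
The conditional stability criterion in Section 3.2 of the arXiv version of \cite{SWW} is worded with a negative semidefinite submatrix. By this example, it should be read with a negative definite one.
\end{remark}

\subsection{The sharp CFL number}
Assume now that $R$ is strongly stable, and let $n=s-k$ be the degree of $f$ and $g$. Then $n\ge1$, since $n=0$ would give $g=f>0$. Let $\Sigma_d$ be the set of finite sums $\sum_lq_l(z)q_l(w)$, where the $q_l$ are real polynomials of degree at most $d$. Equivalently, $\Sigma_d$ consists of the polynomials $\sum_{i,j=0}^dK_{ij}z^iw^j$ with $(K_{ij})$ positive semidefinite.

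\begin{theorem}[Sharp CFL number]\label{thm-sdp}
Let $\lambda>0$. Then $\lambda\le\lambda^*(R)$ if and only if there are $K_0\in\Sigma_n$ and $K_1,K_2\in\Sigma_{n-1}$ such that
\begin{equation}\label{eq-sdp}
-\Phi_k(z,w)=K_0(z,w)-(z+w)K_1(z,w)+(\lambda^2-zw)K_2(z,w).
\end{equation}
\end{theorem}

For each $\lambda$, this is a semidefinite feasibility problem with matrices of size at most $s$. The proof uses the cone separation argument of Agler's hereditary calculus; see \cite{AM}. The bound on the degrees comes from an explicit extension of a partially defined operator, in the spirit of the Friedrichs extension.

\begin{proof}
Suppose \eqref{eq-sdp} holds and $A\in\D_\lambda$. Replace $z^iw^j$ by $\ip{A^iv,A^jv}$. The left side becomes $-Q_k(A,v)$. The right side becomes a sum of nonnegative terms $\nm x^2$, $\sn x^2$ and $\lambda^2\nm x^2-\nm{Ax}^2$. Theorem~\ref{thm-red} gives $\lambda\le\lambda^*(R)$.

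For the converse, let $\mathcal C$ be the convex cone of all possible right sides of \eqref{eq-sdp}. It lies in the space of real symmetric polynomials of degree at most $n$ in each variable. Choose distinct $x_0,\dots,x_n\in(-\lambda,0)$ and put $\ell_0(K)=\sum_iK(x_i,x_i)$. The values of $\ell_0$ on the generators
\begin{equation}\label{eq-gen}
q(z)q(w),\qquad-(z+w)q(z)q(w),\qquad(\lambda^2-zw)q(z)q(w)
\end{equation}
of $\mathcal C$ are positive definite quadratic forms in $q$. Hence the coefficient matrices of $K_0,K_1,K_2$ stay bounded along any convergent sequence in $\mathcal C$, and $\mathcal C$ is closed.

Suppose $-\Phi_k\notin\mathcal C$. Then there is a linear functional $\ell$ with $\ell\ge0$ on $\mathcal C$ and $\ell(\Phi_k)>0$. After adding a small positive multiple of $\ell_0$, we may assume that $\ell$ is positive on every nonzero generator \eqref{eq-gen}. On the complex polynomials of degree at most $n$, define a Hermitian form, linear in the first argument, by
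\[
(z^i,z^j)=\tfrac12\ell(z^iw^j+z^jw^i).
\]
Separating the real and imaginary parts of the coefficients shows that this is an inner product, and that
\begin{equation}\label{eq-partial}
\re(zq,q)<0,\qquad\nm{zq}<\lambda\nm q\qquad\text{for }q\ne0,\ \deg q<n.
\end{equation}

Let $e\neq0$ represent evaluation at $\mathrm i\lambda$, so that $(q,e)=q(\mathrm i\lambda)$. Then
\begin{equation}\label{eq-e}
(zq,e)=\mathrm i\lambda(q,e)\qquad\text{for }\deg q<n.
\end{equation}
If $\deg e<n$, taking $q=e$ would contradict \eqref{eq-partial}. So $\deg e=n$, and each polynomial in the space is uniquely $x=q+te$ with $\deg q<n$ and $t\in\mathbb C$. Define $Ax=zq+\mathrm i\lambda te$. Expanding with \eqref{eq-e} gives
\[
(Ax,x)=(zq,q)+\mathrm i\lambda\big(\nm x^2-\nm q^2\big),\qquad
\nm{Ax}^2=\nm{zq}^2+\lambda^2\big(\nm x^2-\nm q^2\big).
\]
By \eqref{eq-partial}, $A\in\D_\lambda$. Finally, $A^j1=z^j$ for $j\le n$, so $Q_k(A,1)=\ell(\Phi_k)>0$. Theorem~\ref{thm-red} gives $\lambda>\lambda^*(R)$.
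\end{proof}

In the applications below, a scalar computation already determines $\lambda^*$. We use von Neumann's inequality \cite{vN}: if $\varphi$ is a rational function without poles in $|z|\le r$, then $\nm{\varphi(A)}\le\max_{|z|=r}|\varphi(z)|$ whenever $\nm A\le r$.

\begin{corollary}[Circle test]\label{cor-circle}
Let $R$ be strongly stable, and let $a$ and $b$ be positive multiples of $-g$ and $f$, respectively. Suppose that
\begin{enumerate}
\item[(i)] $a+b$ has no zero in $|z|\le r$;
\item[(ii)] $\re(a\bar b)\ge0$ on $|z|=r$, with equality at a point $z_0$ with $\re z_0<0$.
\end{enumerate}
Then $\lambda^*(R)=r$.
\end{corollary}
\begin{proof}
Let $\varphi=(a-b)/(a+b)$. Since $|a+b|^2-|a-b|^2=4\re(a\bar b)$, we have $|\varphi|\le1$ on $|z|=r$. For $A\in\D_r$ and $x=(a+b)(A)v$,
\[
4\ip{a(A)v,b(A)v}=\nm x^2-\nm{\varphi(A)x}^2\ge0.
\]
Thus $\lambda^*\ge r$ by Theorem~\ref{thm-red}. Next, $|\varphi(0)|<1=|\varphi(z_0)|$, so $\varphi$ is not constant. By the open mapping theorem, there are points $z$ arbitrarily close to $z_0$ with $|\varphi(z)|>1$, that is, $\re(f(z)\overline{g(z)})>0$. Theorem~\ref{thm-red}, applied to the scalar $A=z$, gives $\lambda^*<|z|$. Hence $\lambda^*\le r$.
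\end{proof}

\section{Applications}\label{sec-3}
Write $P_p(z)=\sum_{j=0}^pz^j/j!$. Table~\ref{tab} collects the constants obtained in this section. In each case $g(0)<0$, so the method is strongly stable. Throughout, $\xi=\re z$ and $\mu=|z|^2$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}
\hline
Method&Equation for $\lambda^*$&$\lambda^*$ (rounded)\\
\hline
$P_3$&$\lambda=1$&$1$\\
$P_7$&$\lambda^3+5\lambda^2+18\lambda=6$&$0.30577$\\
$P_{11}$&\eqref{eq-pade}&$0.04566$\\
$P_4$, two steps&$\lambda^5-5\lambda^4+19\lambda^3-48\lambda^2+72\lambda=48$&$1.60907$\\
SSPRK(4,3)&$\lambda^2=2+\sqrt{10/3}$&$1.95595$\\
\hline
\end{tabular}
\caption{Sharp CFL numbers for strong stability.}\label{tab}
\end{table}

\subsection{Linear RK methods}
The method $P_p$ is strongly stable exactly when $p\equiv3\pmod4$ \cite{AAJ,SS19}. Let
\begin{equation}\label{eq-theta}
\theta_j(z)=\sum_{i=0}^j\frac{(2j-i)!}{i!\,(j-i)!}z^i,
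\end{equation}
so that $\theta_j(z)/\theta_j(-z)$ is the diagonal Pad\'e approximant of degree $j$ to $e^z$.

\begin{theorem}\label{thm-taylor}
Let $p\equiv3\pmod4$. Then $\lambda^*(P_p)$ is the smallest positive solution of
\begin{equation}\label{eq-pade}
P_p(-\lambda)=\frac{\theta_{(p-1)/2}(-\lambda)}{\theta_{(p-1)/2}(\lambda)}.
\end{equation}
In particular, $\lambda^*(P_3)=1$. As $p\to\infty$ in this residue class,
\[
\lambda^*(P_p)\sim(p+1)\binom{p-1}{(p-1)/2}^{-1}\sim\sqrt{2\pi}\,p^{3/2}\,2^{-p}.
\]
\end{theorem}

The proof is given in Section~\ref{sec-proof}. The theorem shows that the time step in \cite{T02} cannot be enlarged, although $P_3$ allows $\tau\nm L\le\sqrt3$ for skew-symmetric $L$. It also shows that the strong stability of high order Taylor methods requires exponentially small time steps.

\subsection{The classic fourth order method}
We now find the best constant in the two-step theorem of \cite{SS17}.

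\begin{theorem}
The number $\lambda^*(P_4^2)$ is the unique real root $r=1.60907\ldots$ of
\[
r^5-5r^4+19r^3-48r^2+72r-48=0.
\]
Thus the classic fourth order method satisfies $\nm{u^{n+2}}_H\le\nm{u^n}_H$ whenever $\tau\nm L_H\le r$, and no larger constant has this property.
\end{theorem}
\begin{proof}
For $R=P_4^2$, the recursion \eqref{eq-rec} gives $k=3$, $(c_1,c_2,c_3)=(1,3,8)$, and
\begin{align*}
576f_2&=384+384z+240z^2+104z^3+32z^4+7z^5+z^6,\\
b:=576f&=48+72z+48z^2+19z^3+5z^4+z^5,\\
a:=-576g&=192+144z+48z^2+8z^3+z^4-z^5.
\end{align*}
On the real line, $b'=5z^2(z+2)^2+(37z^2+96z+72)>0$. So $b$ has a single real zero $-r$, and evaluation gives $1.60907<r<1.60908$.

For condition (i) of Corollary~\ref{cor-circle}, observe that
\[
\tfrac13(4-3z+z^2)(a+b)=320+48z-8z^2+12z^3+13z^4+3z^5+2z^6.
\]
For $|z|\le1.61$, the moduli of the nonconstant terms sum to less than $303$. Hence $a+b\ne0$ there.

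For condition (ii), expansion gives
\begin{align*}
\re(a\bar b)={}&2304\xi^5+(8064+576\mu)\xi^4+(16128+288\mu)\xi^3+(23040-1440\mu-22\mu^3)\xi^2\\
&+(20736-1728\mu-360\mu^2+59\mu^3-4\mu^4)\xi+9216-1152\mu-64\mu^3+16\mu^4-\mu^5.
\end{align*}
When $\mu=r^2$, this vanishes at $\xi=-r$, so it equals $(\xi+r)W(\xi)$ for a quartic $W$. Division, with the above bounds on $r$, gives
\[
W(\xi)=2304\xi^4+5848\xi^3+7464\xi^2+6920\xi+3558+E(\xi),
\]
where $E$ is a cubic whose coefficients have modulus less than $1$. Therefore
\[
W(\xi)=(48\xi^2+61\xi)^2+(3743\xi^2+6920\xi+3558)-8\xi^3+E(\xi).
\]
The second bracket exceeds $359$ for all real $\xi$. For $|\xi|\le1.61$ we have $8|\xi|^3<34$ and $|E(\xi)|<10$. Thus $W>0$ on $[-r,r]$, and (ii) holds with $z_0=-r$.
\end{proof}

\subsection{An SSPRK method}
The four-stage third order strong-stability-preserving method SSPRK(4,3) has $R=P_3+z^4/48$. Its strong stability was shown in \cite{SS19}. Here the point $z_0$ that limits the time step is not real.

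\begin{theorem}
For SSPRK(4,3), $\lambda^*=\big(2+\sqrt{10/3}\big)^{1/2}$.
\end{theorem}
\begin{proof}
We find $k=2$, $(c_1,c_2)=(2,6)$, $b=48f=8+6z+z^2$ and $a=-48g=12-2z-z^2$. The only zero of $a+b$ is $-5$, and
\[
\re(a\bar b)=2(2\xi+7-\mu)^2+10-3(\mu-2)^2.
\]
For $\mu=2+\sqrt{10/3}$, this is nonnegative and vanishes at $\xi=(\mu-7)/2\in(-\sqrt\mu,0)$. Corollary~\ref{cor-circle} applies.
\end{proof}

\section{Characterization of strongly stable methods}\label{sec-4}
In this section $R$ has linear order exactly $p\ge1$. With $\alpha_j=0$ for $j>s$, this means
\[
R(z)=e^z+d\,z^{p+1}+O(z^{p+2}),\qquad d=\alpha_{p+1}-\frac1{(p+1)!}\ne0.
\]

\subsection{The first steps of the reduction}
We use two classical properties of the polynomials \eqref{eq-theta}; see \cite{BG} for the Pad\'e table of the exponential. They are the recurrence
\begin{equation}\label{eq-threeterm}
\theta_j=(4j-2)\theta_{j-1}+z^2\theta_{j-2},\qquad j\ge2,
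\end{equation}
and the remainder formula
\begin{equation}\label{eq-rem}
\theta_j(-z)e^z-\theta_j(z)=(-1)^jz^{2j+1}E_j(z),\qquad E_j(z)=\frac1{j!}\int_0^1x^j(1-x)^je^{xz}\,dx.
\end{equation}
Note that $\theta_j(0)=(2j)!/j!$ and $E_j(0)=j!/(2j+1)!$.

\begin{lemma}\label{lem-pade}
The recursion \eqref{eq-rec} reaches every index $j$ with $0\le j\le(p+1)/2$, and for these $j$,
\begin{equation}\label{eq-gj}
g_j(z)=(-1)^j\frac{\theta_j(-z)R(z)-\theta_j(z)}{z^{2j}}
=zE_j(z)+(-1)^j\theta_j(-z)\frac{R(z)-e^z}{z^{2j}}.
\end{equation}
\end{lemma}
\begin{proof}
The two expressions agree by \eqref{eq-rem}. The cases $j=0,1$ follow from $\theta_0=1$, $\theta_1=2+z$ and $c_1=2$. Let $2\le j\le(p+1)/2$, and assume \eqref{eq-gj} for smaller indices. For $i<j$ we have $p+1-2i\ge2$, so $g_i=E_i(0)z+O(z^2)$. Hence \eqref{eq-go} holds, and $c_j=E_{j-2}(0)/E_{j-1}(0)=4j-2$. Then $z^2g_j=g_{j-2}-(4j-2)g_{j-1}$, and \eqref{eq-threeterm} gives \eqref{eq-gj}.
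\end{proof}

\subsection{Criteria for strong stability}
For odd $p$, Lemma~\ref{lem-pade} gives $k=(p+1)/2$ and $g(0)=(-1)^k\theta_k(0)d$. Theorem~\ref{thm-main} then reduces to the criterion $(-1)^{(p+1)/2}d<0$ of \cite{SS19}. For even $p=2m$, put
\[
\sigma=1+(-1)^m\binom pm\big((p+1)!\,\alpha_{p+1}-1\big),\qquad
\nu=(-1)^{m+1}\Big(\alpha_{p+2}-\alpha_{p+1}+\frac1{p!\,(p+2)}\Big).
\]
The conditions $\sigma\ge0$ and $\nu\le0$ are known to be necessary \cite{AAJ,SS19}. The explicit sufficient condition in \cite[Section 4]{SS19} consists of $\nu<0$ and a bound on $\alpha_{p+1}$ more restrictive than $\sigma>0$.

\begin{theorem}\label{thm-even}
Let $p$ be even. If $\sigma\le0$, the method is not strongly stable. If $\nu\ne0$, it is strongly stable if and only if $\sigma>0$ and $\nu<0$.
\end{theorem}
\begin{proof}
By \eqref{eq-gj}, $g_m(0)=0$ and $g_m'(0)=\sigma E_m(0)$. If $\sigma\le0$, the recursion stops with $g(0)=0$, and Theorem~\ref{thm-main} excludes strong stability. If $\sigma>0$, it reaches the index $m+1$. We have
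\begin{equation}\label{eq-rel}
e^{-z}R(z)=1+d\,z^{p+1}+(-1)^{m+1}\nu z^{p+2}+O(z^{p+3}),
\end{equation}
and so $R(z)R(-z)=1+2\nu(-z^2)^{m+1}+O(z^{p+3})$. Taking $w=-z$ and $l=m+1$ in \eqref{eq-kernel} gives $f_{m+1}(0)g_{m+1}(0)=2\nu$. If $\nu\ne0$, the recursion stops here and $g(0)$ has the sign of $\nu$.
\end{proof}

When $\sigma>0$ and $\nu=0$, further coefficients matter, and Theorem~\ref{thm-main}(c) decides. Both outcomes occur. The method $P_2+z^3/8$ is not strongly stable, since $g(0)=1/8$. The method $P_2+3z^3/20+z^4/40$ is strongly stable, since $k=3$ and $g=(z-4)/40$.

The same criterion determines which groups of steps are strongly stable, with equal or unequal step sizes.

\begin{corollary}
Let $p$ be even and $\nu<0$. Let $\omega_1,\dots,\omega_n>0$ have sum $1$. Then $\prod_iR(\omega_iz)$ is strongly stable if and only if
\[
(1-\sigma)\sum_{i=1}^n\omega_i^{p+1}<1.
\]
In particular, $R^n$ is strongly stable if and only if $n^p>1-\sigma$. For $p\equiv0\pmod4$, $P_p^n$ is strongly stable if and only if $n\ge2$.
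\end{corollary}
\begin{proof}
By \eqref{eq-rel}, passing from $R$ to the product multiplies $d$, and hence $1-\sigma$, by $\sum_i\omega_i^{p+1}$. It multiplies $\nu$ by $\sum_i\omega_i^{p+2}$. Now apply Theorem~\ref{thm-even}, and take $\omega_i=1/n$ for equal steps. For $P_p$ with $p\equiv0\pmod4$, we have $\nu<0$ and $1<1-\sigma=\binom p{p/2}<2^p$.
\end{proof}

For two steps of the classic fourth order method with step ratio $\rho$, the condition is $6(1+\rho^5)<(1+\rho)^5$. This is equivalent to $\rho+\rho^{-1}<1+\sqrt3$.

\subsection{Proof of Theorem~\ref{thm-taylor}}\label{sec-proof}
Here $p=2k-1$ with $k$ even, and $g(0)=-1/k!<0$. By Lemma~\ref{lem-pade}, the positive solutions of \eqref{eq-pade} are the positive zeros of $f(-\lambda)$, since $f=g_{k-1}/z$. We show that there is a smallest such zero $r$, and that Corollary~\ref{cor-circle} applies with $z_0=-r$.

We use the following observation. If $T(\vartheta)=\sum_{j\ge0}t_j\cos j\vartheta$ and $T(\pi)=0$, then
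\begin{equation}\label{eq-trig}
T(\vartheta)\ge(1+\cos\vartheta)\Big(t_1-\sum_{j\ge2}j^2|t_j|\Big).
\end{equation}
Indeed, $|\cos j\vartheta-\cos j\pi|=1-\cos j(\pi-\vartheta)\le j^2(1+\cos\vartheta)$.

\medskip\noindent\textbf{Step 1: $p=3$.}
We have $b=6f=1+z$ and $a=-6g=3-z$, so $r=1$ and $a+b=4$. On the unit circle, $\re(a\bar b)=2(1+\re z)\ge0$.

\medskip\noindent\textbf{Step 2: $p=7$.}
The recursion gives
\[
b=5040f=6+18z-5z^2+z^3,\qquad a=-5040g=210-82z+13z^2-z^3.
\]
So $r^3+5r^2+18r=6$ and $r<1/3$. The polynomial $a+b=216-64z+8z^2$ has no zero in $|z|\le1$. On $z=re^{\mathrm i\vartheta}$, the function $\re(a\bar b)$ is a cosine polynomial of degree three with
\[
t_1=3288r+644r^3+18r^5,\qquad t_2=-972r^2-100r^4,\qquad t_3=204r^3.
\]
Since $4|t_2|+9|t_3|<1516r<t_1$, it is nonnegative by \eqref{eq-trig}.

\medskip\noindent\textbf{Step 3: $p\ge11$.}
Now $k\ge6$. Define
\[
q_j(z)=\frac{\theta_j(-z)}{\theta_j(0)},\qquad \widehat E_j(z)=\frac{E_j(z)}{E_j(0)},\qquad
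\psi(z)=\sum_{i\ge0}\frac{(2k)!}{(2k+i)!}z^i.
\]
Then $P_p-e^z=-z^{2k}\psi/(2k)!$. By \eqref{eq-gj},
\begin{equation}\label{eq-ab}
a:=-k!\,g=q_k\psi-\eta z\widehat E_k,\qquad
b:=\frac{(2k)!}{\theta_{k-1}(0)}f=\delta\widehat E_{k-1}+zq_{k-1}\psi,
\end{equation}
where
\[
\eta=\frac{(k!)^2}{(2k+1)!}<10^{-4},\qquad\delta=2k\binom{2k-2}{k-1}^{-1}\le\frac1{21}.
\]
These bounds hold at $k=6$, and both quantities decrease with $k$.

The coefficient of $z^i$ has modulus at most $1/(2^ii!)$ in $q_j$ and at most $13^{-i}$ in $\psi$. Hence, for $|z|\le1/2$,
\begin{equation}\label{eq-bounds}
|q_j\psi-1|\le\tfrac{26}{25}e^{1/4}-1<0.34,\qquad|\widehat E_j|\le e^{1/2}<1.65,\qquad|a|>0.65.
\end{equation}
By \eqref{eq-threeterm}, $q_k-q_{k-1}=z^2q_{k-2}/((4k-2)(4k-6))$. Therefore, on the same disc,
\[
|b-za|=\Big|\delta\widehat E_{k-1}-\frac{z^3q_{k-2}\psi}{(4k-2)(4k-6)}+\eta z^2\widehat E_k\Big|
\le\frac{1.65}{21}+\frac{1.34}{8\cdot396}+10^{-4}<0.08.
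\]
Thus $h=b/a$ is analytic for $|z|\le1/2$, real on the real axis, and of the form
\[
h(z)=z+\sum_{j\ge0}w_jz^j,\qquad|h(z)-z|<\tfrac18.
\]
Cauchy's estimate gives $|w_j|\le2^j/8$. Since $h(0)=\delta>0>h(-1/8)$, the smallest positive zero $r$ of $f(-\lambda)$ exists and $r<1/8$. Moreover,
\[
\sum_{j\ge1}j^2|w_j|r^{j-1}\le\sum_{j\ge1}j^24^{-j}=\frac{20}{27}<1.
\]
By \eqref{eq-trig}, $\re h\ge0$ on $|z|=r$, and hence in $|z|\le r$ by the minimum principle. It follows that $a+b=a(1+h)$ has no zero in this disc, and that $\re(a\bar b)=|a|^2\re h\ge0$ on its boundary. Corollary~\ref{cor-circle} gives $\lambda^*(P_p)=r$.

\medskip\noindent\textbf{Step 4: asymptotics.}
By \eqref{eq-ab}, the equation $b(-r)=0$ reads
\[
\frac r\delta=\frac{\widehat E_{k-1}(-r)}{q_{k-1}(-r)\,\psi(-r)}.
\]
The right side is bounded by \eqref{eq-bounds}, so $r=O(\delta)\to0$. Each of its three factors is $1+O(r)$ uniformly in $k$. Hence $r/\delta\to1$, and Stirling's formula gives $\delta\sim\sqrt{2\pi}\,p^{3/2}2^{-p}$. \qed

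\section{Conclusions}\label{sec-5}
For semi-negative linear systems, at most $s$ steps of a polynomial recursion decide whether an explicit RK method is strongly stable. The resulting criterion coincides with the sufficient condition of Sun and Shu. The reduction preserves the admissible time steps, so it also yields the sharp CFL number through a finite semidefinite problem. We evaluated this number for all strongly stable Taylor methods, for two steps of the classic fourth order method, and for SSPRK(4,3). For other methods, such as SSPRK(10,4) or three steps of the classic method, Theorem~\ref{thm-sdp} characterizes the constant, but we have not computed its value.

\end{document}
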